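\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RT}{{\mathbb R^3}}
\newcommand{\D}{{\mathcal D}^{1,2}(\RT)}
\newcommand{\irt}{\int_{\RT}}
\newcommand{\n}{\nabla}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[K-G-M system: a short proof in the limit case]{A short existence proof
for the Klein-Gordon-Maxwell system in the limit case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J20, 35B50, 35Q60}
\keywords{Klein-Gordon-Maxwell system, zero mass, maximum principle}

\begin{document}

\begin{abstract}
We give a short proof of Azzollini's theorem that, for $3<p<6$, the
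electrostatic Klein-Gordon-Maxwell system has a positive finite energy standing
wave whose frequency equals the mass. We first confine the matter field to a
ball. The maximum principle bounds it by a fixed multiple of the electric
potential, and one integration then gives both a uniform $L^2$ bound and the
nonvanishing of the limit.
\end{abstract}

\maketitle

\section{Introduction}

A charged Klein-Gordon field $\psi(x,t)=u(x)\exp(-i\omega t)$ is in equilibrium
with its own electrostatic field $-\n\phi$ when
\begin{equation}\label{kgm}
\begin{cases}
-\Delta u+[m^2-(\omega-e\phi)^2]u=u^{p-1}&\text{in }\RT,\\
-\Delta\phi=e(\omega-e\phi)u^2&\text{in }\RT.
\end{cases}
\end{equation}
Here the mass $m$, the frequency $\omega$ and the coupling constant $e$ are
positive, and the gauge is fixed by asking that $\phi$ vanish at infinity. The
wave can describe a particle only if its energy and its charge,
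\begin{align*}
\mathcal E&=\frac12\irt\Big[|\n u|^2+|\n\phi|^2+m^2u^2+(\omega-e\phi)^2u^2
-\frac2p|u|^p\Big]dx,\\
\mathcal Q&=e\irt(e\phi-\omega)u^2\,dx,
\end{align*}
are finite.

The variational study of \eqref{kgm} began with Benci and Fortunato \cite{BF},
and was continued by D'Aprile and Mugnai \cite{DM} and by Azzollini, Pisani and
Pomponio \cite{APP}. For $3\le p<6$ these works provide finite energy solutions
whenever $\omega<m$. In the limit case $\omega=m$ the problem becomes
\begin{equation}\label{P}\tag{$\mathcal P$}
\begin{cases}
-\Delta u+e(2\omega-e\phi)\phi u=u^{p-1}&\text{in }\RT,\\
-\Delta\phi=e(\omega-e\phi)u^2&\text{in }\RT,\\
u>0,\ \phi>0&\text{in }\RT.
\end{cases}
\end{equation}
The $L^2$ norm of $u$ now disappears from the action functional, although it is
still present in $\mathcal E$. A version of \eqref{P} with an inhomogeneous
nonlinearity was solved in \cite{APP}, with no information on the energy. The
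following result is due to Azzollini \cite[Theorem 1.2]{A}, and our purpose is
to give a simpler proof of it.

\begin{theorem}\label{main}
Let $e,\omega>0$ and $3<p<6$. Then \eqref{P} has a radial solution
$(u,\phi)\in C^2(\RT)\times C^2(\RT)$ with $u\in H^1(\RT)$ and $\phi\in\D$. Its
energy and charge are finite, and $\phi(x)\to0$ as $|x|\to\infty$.
\end{theorem}

The proof in \cite{A}, the only one known to us, starts from the solutions with
$\omega<m$ and lets $m^2-\omega^2\to0$. Compactness comes from an adaptation of
a weighted inequality of Ruiz \cite{R} and from the embedding theorems of Su,
Wang and Willem (see \cite{SWW}). A scaling argument shows that the limit is not
zero. Its square integrability then takes a generalized Strauss lemma, two
comparison arguments with cut-off functions and an exponentially decaying
barrier.

We use none of these results. We keep $\omega=m$ and confine $u$, but not
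$\phi$, to a ball, where the mountain pass theorem applies directly. The key
point is that $u\le K\phi$ \emph{everywhere}, with $K$ independent of the
radius. Integrating the first equation over the ball then gives
\[
\frac{e\omega}{K}\irt u^2\,dx\le\irt u^{p-1}\,dx .
\]
Since $2<p-1<6$, this single inequality bounds the $L^2$ norm from above and the
$L^\infty$ norm from below, and so local convergence is enough to conclude.

Several ingredients have precedents. The idea of comparing $u$ with $\phi$ comes
from the work of Ianni and Ruiz \cite[Section 6]{IR} on the
Schr\"odinger-Poisson-Slater equation; there and in \cite{A} it is applied near
infinity, to a solution which has already been constructed. For
Schr\"odinger-Poisson systems, Jiang and Zhou \cite{JZ} use expanding balls,
uniform $L^\infty$ estimates and, for subquadratic nonlinearities, a pointwise
comparison of the two unknowns. The reduction to a functional of $u$ alone is
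that of \cite{BF}, and gradient bounds are derived from the Nehari and Pohozaev
identities also in \cite{APP,A}. The only tools we take for granted are the
mountain pass theorem \cite{AR} and textbook facts on Sobolev spaces, elliptic
regularity and the maximum principle \cite{GT}.

Section \ref{sec:pre} contains the a priori estimates for the confined problem.
In Section \ref{sec:main} we solve that problem and let the radius go to
infinity.

Throughout, $e,\omega>0$ and $p\in(3,6)$ are fixed, and constants may depend on
them. We write $B_R$ for the open ball of radius $R$ centered at the origin,
$\|\cdot\|_q$ for the norm of $L^q(\RT)$, and
$\D=\{v\in L^6(\RT):|\n v|\in L^2(\RT)\}$. Radial functions are also regarded as
functions of $r=|x|$.

\section{Preliminary results}\label{sec:pre}

Set $V(s)=e(2\omega-es)s=\omega^2-(\omega-es)^2$, so that
\begin{equation}\label{V}
e\omega s\le V(s)\le\omega^2\qquad\text{if }0\le es\le\omega .
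\end{equation}
By the Cauchy-Schwarz inequality, every radial $v\in\D$ satisfies
\begin{equation}\label{rad}
|v(r)|\le\int_r^\infty|v'(s)|\,ds\le\frac{\|\n v\|_2}{\sqrt r}
\qquad\text{for all }r>0 .
\end{equation}
Let $X_R$ be the space of radial functions in $H^1_0(B_R)$, extended by zero to
$\RT$, with norm $\|\n u\|_2$. The confined problem is
\begin{equation}\label{PR}\tag{$\mathcal P_R$}
\begin{cases}
-\Delta u+V(\phi)u=u^{p-1}&\text{in }B_R,\\
-\Delta\phi=e(\omega-e\phi)u^2&\text{in }\RT,\\
u\ge0,\quad u\not\equiv0,\quad 0\le e\phi\le\omega&\text{in }\RT.
\end{cases}
\end{equation}
By a solution we mean a pair of radial functions
$u\in X_R\cap C^2(\overline{B_R})$ and $\phi\in\D\cap C^2(\RT)$ satisfying these
conditions. This section is devoted to the following estimate.

\begin{proposition}\label{pr:est}
For every $M>0$ there are $\delta,C>0$, independent of $R$, such that every
solution of \eqref{PR} with $\|\n u\|_2\le M$ satisfies
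\[
\delta\le\|u\|_\infty\le C\qquad\text{and}\qquad\|u\|_2\le C .
\]
\end{proposition}

We need two lemmas. The first uses $p<6$ and the second uses $p>3$.

\begin{lemma}\label{le:sup}
If $(u,\phi)$ solves \eqref{PR} and $\|\n u\|_2\le M$, then
$u\le L:=(2M)^{4/(6-p)}$.
\end{lemma}

\begin{proof}
Let $a=u(r_0)>0$ be the maximum of $u$. The first equation gives
$-(r^2u')'\le a^{p-1}r^2$ in $(0,R)$. Hence $-u'(r)\le a^{p-1}r/3$ for $r<R$,
and trivially also for $r>R$. It follows that, for every $\rho>0$,
\[
a\le\frac{M}{\sqrt\rho}+\frac{a^{p-1}\rho^2}{6}.
\]
Indeed, if $r_0\ge\rho$ this is a consequence of \eqref{rad}, and if $r_0<\rho$
we integrate over $(r_0,\rho)$ and apply \eqref{rad} to $u(\rho)$. The choice
$\rho^2=a^{2-p}$ gives $\frac56a\le Ma^{(p-2)/4}$, and so $a\le L$.
\end{proof}

\begin{lemma}\label{le:comp}
If $(u,\phi)$ solves \eqref{PR} and $u\le L$, then
\[
u\le K\phi\quad\text{in }\RT,\qquad\text{where }
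K:=\frac{2eL}{\omega}+\frac{2L^{p-3}}{e\omega}.
\]
\end{lemma}

\begin{proof}
The continuous function $u-K\phi$ is nonpositive outside $B_R$. If the claim
fails, it therefore has a positive maximum at some point of $B_R$. At that point
$0\le K\phi<u\le L$, so $e\phi\le\omega/2$ and
\[
0\le-\Delta(u-K\phi)\le u^{p-1}-Ke(\omega-e\phi)u^2
\le\Big(L^{p-3}-\frac{Ke\omega}{2}\Big)u^2<0,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:est}]
The upper bound for $\|u\|_\infty$ is Lemma \ref{le:sup}. Let $L$ and $K$ be as
above and put $\mu=e\omega/K$. By \eqref{V} and Lemma \ref{le:comp},
$V(\phi)\ge\mu u$. We integrate the first equation over $B_R$. Since
$u'(R^-)\le0$, we get
\[
\mu\irt u^2\,dx\le\irt V(\phi)u\,dx=\irt u^{p-1}\,dx+4\pi R^2u'(R^-)
\le\irt u^{p-1}\,dx .
\]
Define $\delta>0$ by $\delta^{p-3}=\mu/2$. Then $u^{p-1}\le\frac\mu2u^2$ where
$u\le\delta$, and $u^{p-1}\le\delta^{p-7}u^6$ where $u>\delta$. Consequently
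\[
0<\frac\mu2\irt u^2\,dx\le\delta^{p-7}\int_{\{u>\delta\}}u^6\,dx .
\]
Thus the set $\{u>\delta\}$ is not empty, and the Sobolev inequality bounds
$\|u\|_2$ in terms of $M$.
\end{proof}

\section{Existence of a finite energy solution}\label{sec:main}

We solve \eqref{PR} by the reduction method of \cite{BF}. For $u\in X_R$, let
$\phi_u$ be the unique minimizer in $\D$ of the continuous, coercive and
strictly convex functional
\[
G_u(\phi)=\irt\big[|\n\phi|^2+(\omega-e\phi)^2u^2\big]dx .
\]
Equivalently, $\phi_u$ is the unique weak solution in $\D$ of
$-\Delta\phi=e(\omega-e\phi)u^2$. It has the following properties.
\begin{enumerate}
\item[(a)] $\phi_u$ is radial and $0\le e\phi_u\le\omega$, because neither
rotations nor truncation at the levels $0$ and $\omega/e$ increase $G_u$.
\item[(b)] $\|\n\phi_u\|_2\le C_R$, with $C_R$ independent of $u$. Indeed, if
$\zeta\in C_0^\infty(\RT)$ equals $\omega/e$ on $B_R$, then
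$G_u(\phi_u)\le G_u(\zeta)=\|\n\zeta\|_2^2$.
\item[(c)] The map $u\mapsto\phi_u$ is $C^1$. This follows from the implicit
function theorem, since $-\Delta+e^2u^2$ is an isomorphism of $\D$ onto its
dual.
\end{enumerate}
With $u_+=\max(u,0)$, define
\[
I(u,\phi)=\frac12\irt\big[|\n u|^2-|\n\phi|^2+V(\phi)u^2\big]dx
-\frac1p\irt u_+^p\,dx,\qquad J(u)=I(u,\phi_u).
\]
By (c), $J\in C^1(X_R)$, and since $\partial_\phi I(u,\phi_u)=0$ we have
\begin{equation}\label{der}
J'(u)v=\irt\big[\n u\cdot\n v+V(\phi_u)uv-u_+^{p-1}v\big]dx .
\end{equation}
Testing the equation for $\phi_u$ with $\phi_u$, we find
\[
2\|\n\phi_u\|_2^2=\irt2e(\omega-e\phi_u)\phi_uu^2\,dx
\le\irt V(\phi_u)u^2\,dx\le\omega^2\|u\|_2^2 .
\]
Hence, for all $u\in X_R$,
\begin{equation}\label{geo}
\frac12\|\n u\|_2^2-\frac1p\|u_+\|_p^p\le J(u)
\le\frac12\|\n u\|_2^2+\frac{\omega^2}2\|u\|_2^2-\frac1p\|u_+\|_p^p
\end{equation}
and
\begin{equation}\label{neh}
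\begin{aligned}
pJ(u)-J'(u)u&=\frac{p-2}2\irt\big[|\n u|^2+V(\phi_u)u^2\big]dx
-\frac p2\|\n\phi_u\|_2^2\\
&\ge\frac{p-2}2\big(\|\n u\|_2^2-\|\n\phi_u\|_2^2\big)+(p-3)\|\n\phi_u\|_2^2 .
\end{aligned}
\end{equation}

\begin{proposition}\label{pr:ball}
There is $c>0$ such that, for every $R\ge1$, problem \eqref{PR} has a solution
$(u,\phi_u)$ with $0<J(u)\le c$.
\end{proposition}

\begin{proof}
Let $(u_k)$ be a Palais-Smale sequence for $J$ in $X_R$. It is bounded, by
\eqref{neh} and (b). So a subsequence converges to some $\bar u$, weakly in
$X_R$ and strongly in $L^2$ and $L^p$. From $J'(u_k)(u_k-\bar u)\to0$,
\eqref{der} and $0\le V(\phi_{u_k})\le\omega^2$ we get
$\irt\n u_k\cdot\n(u_k-\bar u)\,dx\to0$, that is, $u_k\to\bar u$ in $X_R$. Thus
the Palais-Smale condition holds.

Fix a nonnegative $w\in X_1\setminus\{0\}$. It belongs to $X_R$ for all
$R\ge1$, and $J(tw)$ does not depend on $R$. By \eqref{geo}, $J(0)=0$, the
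infimum of $J$ on a small sphere about $0$ is positive, and $J(tw)\to-\infty$ as
$t\to+\infty$. Under these conditions the mountain pass theorem \cite{AR} gives
a critical point $u\in X_R$ with
\[
0<J(u)\le c:=\max_{t\ge0}J(tw).
\]

In particular $u\not\equiv0$. As $u$ and $\phi_u$ are radial, the integral in
\eqref{der} does not change when $v\in H^1_0(B_R)$ is replaced by its spherical
mean, so it vanishes for all such $v$. Taking $v=\min(u,0)$ gives $u\ge0$.
Finally, $|\Delta u|\le\omega^2u+u^{p-1}$ in $B_R$ with $p<6$, and the usual
bootstrap yields $u\in C^1(\overline{B_R})$, and then $\phi_u\in C^1(\RT)$. Thus
$\Delta u$ is Lipschitz in $B_R$ and $\Delta\phi_u$ is Lipschitz in $\RT$. By
Schauder theory, $u\in C^2(\overline{B_R})$ and $\phi_u\in C^2(\RT)$.
\end{proof}

\begin{proposition}\label{pr:bound}
There is $M>0$, independent of $R$, such that the solutions given by Proposition
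\ref{pr:ball} satisfy $\|\n\phi_u\|_2\le\|\n u\|_2\le M$.
\end{proposition}

\begin{proof}
Write $\phi=\phi_u$ and consider, for $r\ne R$, the Pohozaev function
\[
H(r)=r^3\Big[(u')^2-(\phi')^2-V(\phi)u^2+\frac2pu^p\Big].
\]
Both in $(0,R)$ and in $(R,\infty)$, where $u=0$, we have
\[
u''=-\frac2ru'+V(\phi)u-u^{p-1},\qquad
\phi''=-\frac2r\phi'-\frac12V'(\phi)u^2 .
\]
So the derivative of the square bracket is $-\frac4r[(u')^2-(\phi')^2]$, and
\[
H'(r)=2r^2\big[(u')^2-(\phi')^2\big]
-3r^2\Big[(u')^2-(\phi')^2+V(\phi)u^2-\frac2pu^p\Big].
\]
For $r>R$ the function $\phi$ is harmonic and tends to $0$, so it is a multiple
of $1/r$. Hence $H$ vanishes at infinity as well as at $0$. Integrating
$2\pi H'$ over the two intervals, we obtain
\[
\|\n u\|_2^2-\|\n\phi\|_2^2-3J(u)=2\pi\big[H(R^-)-H(R^+)\big]
=2\pi R^3u'(R^-)^2\ge0 .
\]
Since $J(u)>0$, this gives $\|\n\phi\|_2\le\|\n u\|_2$. The two terms in the
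last line of \eqref{neh} are therefore nonnegative, and their sum is at most
$pc$. Consequently
\[
\|\n u\|_2^2\le M^2:=\frac{2pc}{p-2}+\frac{pc}{p-3}.\qedhere
\]
\end{proof}

It only remains to let $R\to\infty$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u_n,\phi_n)$ be the solution given by Proposition \ref{pr:ball} for $R=n$.
By Propositions \ref{pr:bound} and \ref{pr:est},
\begin{equation}\label{unif}
\|\n\phi_n\|_2\le\|\n u_n\|_2\le M,\qquad
\delta\le\|u_n\|_\infty\le C,\qquad\|u_n\|_2\le C
\end{equation}
for all $n\ge1$. As $0\le e\phi_n\le\omega$, the functions $u_n$, $\phi_n$ and
their Laplacians are bounded in $B_n$, uniformly in $n$. By the interior
gradient and Schauder estimates, a subsequence converges in
$C^2_{\rm loc}(\RT)$ to a radial pair $(u,\phi)$. This pair solves both
equations of \eqref{P}, with $u\ge0$ and $0\le e\phi\le\omega$.

By \eqref{rad} and \eqref{unif}, the maximum of $u_n$ is attained in the fixed
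ball $|x|\le M^2/\delta^2$, and so $u\not\equiv0$. Then $\phi\not\equiv0$, by
the second equation. Since $-\Delta u+\omega^2u\ge0$ and $-\Delta\phi\ge0$, the
strong maximum principle gives $u>0$ and $\phi>0$.

By \eqref{unif}, the Sobolev inequality and Fatou's lemma, $u\in H^1(\RT)$ and
$\phi\in\D$. As $\phi$ is bounded, every term in $\mathcal E$ and $\mathcal Q$
is integrable. Finally, $\phi$ vanishes at infinity by \eqref{rad}.
\end{proof}

\begin{remark}
The behaviour at infinity described at the end of \cite{A} was not needed above,
but it is easily recovered. We have
\[
-4\pi r^2\phi'(r)=\int_{B_r}e(\omega-e\phi)u^2\,dx\longrightarrow|\mathcal Q|>0
\qquad\text{as }r\to\infty,
\]
so that $r\phi(r)\to|\mathcal Q|/4\pi$. The inequality $u\le K\phi$ passes to
the limit, and $u(r)\to0$. Hence there are $\gamma,R_0>0$ such that
\[
\frac{\Delta u}{u}=V(\phi)-u^{p-2}\ge(e\omega-Ku^{p-3})\phi\ge\frac{\gamma^2}{r}
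\qquad\text{for }r\ge R_0 .
\]
The function $z=\exp(-2\gamma\sqrt r)$ satisfies $\Delta z\le\gamma^2z/r$. Thus,
with $C=u(R_0)/z(R_0)$, the difference $u-Cz$ has no positive maximum in
$\{r>R_0\}$, and we conclude that $u(r)\le C\exp(-2\gamma\sqrt r)$ for
$r\ge R_0$.
\end{remark}

\end{document}
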